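\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mysubsection}[1]{%
 \par\medskip\noindent{\bfseries #1.}%
 \addcontentsline{toc}{subsection}{\emph{#1}}\par\nopagebreak}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tens}{\otimes}
\newcommand{\mumax}{\mu_{\max}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rate}{R}
\let\subset\subseteq

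\begin{document}

\title{Semistability of product codes\\ by counting leading positions\\
{\normalsize (with an appendix on matroids)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Randriambololona proved that the tensor product of two semistable linear codes,
over any field, is semistable. We give a proof that amounts to comparing three
nested sets of matrix positions. The smallest bounds the dimension of a subcode,
and the largest is its support. The middle one is compared with the former row by
row, and with the latter column by column.

The same count gives the maximal slope of a product, shows that stability is
preserved, and applies to abstract tensor products of matroids. We also include a
short proof of Schaathun's bound on higher weights, from which the theorem was
originally obtained.
\end{abstract}

\tableofcontents

\section*{Introduction}
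\addcontentsline{toc}{section}{Introduction}

Whenever a class of objects carries both a notion of slope and a tensor product,
one is led to ask whether a product of semistable objects is semistable. The answer
often lies deep. For vector bundles on curves it is positive in characteristic zero,
by the theorem of Narasimhan and Seshadri \cite{NS}, and negative in positive
characteristic \cite{Gieseker}. For euclidean lattices it was the subject of a
conjecture of Bost, recently proved by Chen and Yuan \cite{CY}.

Slopes for linear codes were introduced by Randriambololona \cite{Ran}. In his
theory a code is semistable when no subcode has a larger ratio of dimension to
support size, and he showed that this property passes to tensor products. The
purpose of this note is to give a simpler proof of that theorem, in the same
generality.

\vspace{.5\baselineskip}

The proof in \cite[\S4]{Ran} reworks Schaathun's lower bound \cite{Schaathun} on
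the higher weights of a product. It stratifies the columns according to the given
subcode, builds an information set adapted to the strata, and sums by parts. Two
other routes are now available. One goes through Edmonds' description of the base
polytope of a matroid \cite{Edmonds}\cite{DM}. The other treats a code as a space
of linear maps, and uses the tensor product theorems of Alman, Li and Pratt
\cite[\S5]{ALP} or of Luo, Song and Zeng \cite[\S3]{LSZ}. This last route is the
closest to ours. We return to all three at the end of section~\ref{sec:tensor}.

Our argument only records which entries of a codeword are zero. To a subcode $C$
of a product $A\tens B$, viewed as a space of matrices, we attach the set $Q$ of
positions of the first nonzero entries of its words, the set $P$ covered by the
supports of their first nonzero rows, and the whole support $S$. The proof is then
the chain
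\[
\dim(C)\;\leq\;\#Q\;\leq\;\rate(B)\,\#P\;\leq\;\rate(A)\rate(B)\,\#S,
\]
where $\rate$ denotes the rate. The last two steps are the same observation, made
once for rows and once for columns: vectors in echelon form are independent.
Counting leading positions is of course a classical device, familiar from Gaussian
elimination and Gr\"obner bases.

\vspace{.5\baselineskip}

The proof consists of Lemma~\ref{lead} and Theorem~\ref{main}, and quotes no
outside result. What follows them is complementary. In section~\ref{sec:weights}
we recover Schaathun's bound, which is no longer needed for semistability. In the
appendix we carry the count over to matroids, whose tensor products were left
aside in \cite{Ran}.

Throughout, $\F$ is an arbitrary field, $[n]=\{1,\dots,n\}$, and $\#X$ is the
cardinality of a finite set $X$.

\section{Linear codes}

\mysubsection{Basic definitions}

A \emph{code} is a linear subspace $A\subset\F^n$. Its elements are its
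\emph{words}, and its linear subspaces are its \emph{subcodes}. The support
$\Supp(A)$ is the set of positions at which some word of $A$ is nonzero. We write
$w(A)=\#\Supp(A)$ and, for $A\neq0$,
\[
\rate(A)=\frac{\dim(A)}{w(A)}.
\]
This is the effective rate of \cite[\S2]{Ran}, where a nonzero subcode $A'$ is
given the slope $-1/\rate(A')$. The resulting notions of semistability and
stability read as follows.

\begin{definition}
A nonzero code $A$ is \emph{semistable} if every subcode $A'\subset A$ satisfies
\begin{equation}\label{sst}
\dim(A')\leq\rate(A)\,w(A').
\end{equation}
It is \emph{stable} if the inequality is strict whenever $A'\neq0,A$.
\end{definition}

\mysubsection{Leading positions}

The \emph{leading position} of a nonzero word is the position of its first nonzero
entry.

\begin{lemma}\label{lead}
Let $A\subset\F^n$ be semistable, and let $I,J\subset[n]$. Suppose each $i\in I$ is
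the leading position of a word of $A$ supported in $J$. Then
\[
\#I\leq\rate(A)\,\#J.
\]
\end{lemma}
\begin{proof}
Pick one such word for each $i\in I$. These words have distinct leading positions,
so they are linearly independent. Apply \eqref{sst} to their span.
\end{proof}

\section{Semistability and tensor product}\label{sec:tensor}

Let $A\subset\F^m$ and $B\subset\F^n$ be nonzero codes. Their tensor product
$A\tens B$ is the span of the $m\times n$ matrices $(a_ib_j)$, for $a\in A$ and
$b\in B$. Thus the columns of a word of $A\tens B$ lie in $A$, and its rows lie
in $B$. The product has dimension $\dim(A)\dim(B)$ and support
$\Supp(A)\times\Supp(B)$, so that
\[
\rate(A\tens B)=\rate(A)\rate(B).
\]

\begin{theorem}[\cite{Ran}]\label{main}
If $A$ and $B$ are semistable, then so is $A\tens B$.
\end{theorem}
\begin{proof}
Let $C\subset A\tens B$ be a subcode. We read matrices row by row from the top, and
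each row from left to right. Define sets $Q\subset P\subset S$ of positions by
letting each nonzero word of $C$ contribute:
\begin{itemize}
\item to $Q$, the position of its first nonzero entry;
\item to $P$, the positions of the nonzero entries of its first nonzero row;
\item to $S$, the positions of all its nonzero entries.
\end{itemize}
Then $\#S=w(C)$. Also $\dim(C)\leq\#Q$, since a word of $C$ that vanishes on $Q$
is zero.

If $c$ contributes $(i,j)$ to $Q$, then row $i$ of $c$ is a word of $B$ with leading
position $j$, whose nonzero entries all lie in $P$. Applying Lemma~\ref{lead} in
each row and summing, we get $\#Q\leq\rate(B)\,\#P$.

If $c$ contributes $(i,j)$ to $P$, then column $j$ of $c$ is a word of $A$ with
leading position $i$, whose nonzero entries all lie in $S$. Applying
Lemma~\ref{lead} in each column and summing, we get $\#P\leq\rate(A)\,\#S$.

Hence $\dim(C)\leq\rate(A)\rate(B)\,w(C)$, which is \eqref{sst} for $A\tens B$.
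\end{proof}

\begin{example}
Let $A=B$ be the binary even weight code of length $3$, which has rate $2/3$, and
let $C\subset A\tens B$ consist of the words that vanish at $(1,1)$. Marking each
position with the smallest of the three sets that contains it, we find
\[
\begin{pmatrix}
\cdot&Q&P\\
Q&Q&P\\
S&S&S
\end{pmatrix}.
\]
Here $\#Q=3$, $\#P=5$ and $\#S=8$. The ratio of $Q$ to $P$ is at most $2/3$ in each
of the first two rows, and so is the ratio of $P$ to $S$ in each column.
\end{example}

\mysubsection{Maximal slope and stability}

Let $\rate_{\max}(A)$ be the largest rate of a nonzero subcode of $A$, so that the
maximal slope of $A$ is $\mumax(A)=-1/\rate_{\max}(A)$.

\begin{corollary}\label{cor}
Let $A$ and $B$ be nonzero codes.
\begin{enumerate}[(i)]
\item We have $\rate_{\max}(A\tens B)=\rate_{\max}(A)\rate_{\max}(B)$.
\item If $A$ and $B$ are stable, then so is $A\tens B$.
\end{enumerate}
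\end{corollary}
\begin{proof}
(i) With $\rate_{\max}$ in place of $\rate$, inequality \eqref{sst} holds for every
nonzero code. Hence so does Lemma~\ref{lead}, and the proof of Theorem~\ref{main}
gives the upper bound. The product of two subcodes of maximal rate attains it.

(ii) Suppose $C\neq0$ and $\dim(C)=\rate(A)\rate(B)\,w(C)$. Then each use of
Lemma~\ref{lead} in the proof of Theorem~\ref{main} is an equality. For a stable
code, equality in that lemma with $I\neq\emptyset$ forces the chosen words to span
the whole code, so $J$ contains its support. Apply this to a row that meets $Q$: it
shows that $P$ meets column $j$ for every $j\in\Supp(B)$. Apply it then to these
columns: it shows that $S$ contains $\Supp(A)\times\Supp(B)$. Thus
$\dim(C)\geq\dim(A)\dim(B)$, and $C=A\tens B$.
\end{proof}

\mysubsection{Discussion}

We now compare the proof with the three routes mentioned in the introduction.

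In \cite{Ran} one filters $[n]$ by the level sets of the function that sends $j$ to
the dimension of the space of $j$-th columns of $C$. One then considers the
subcodes of $B$ supported on these level sets, and assembles an information set of
$B$ from relative information sets of the successive quotients. Two summations by
parts estimate $w(C)$ and $\dim(C)$ in terms of these data. None of these
constructions occurs above, where the order on the positions is fixed in advance
and does not depend on~$C$.

Edmonds' theorem \cite{Edmonds} implies that a code is semistable if and only if it
has a random information set that contains all positions of the support with the
same probability (see \cite{DM}, in the language of uniformly dense matroids).
Taking the product of two independent such sets yields Theorem~\ref{main}. This
deduction is brief, but the work lies in the description of the base polytope.

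Last, to a space $\cU$ of linear maps $U\to W$ one associates its minimum expansion
$e(\cU)=\min_{0\neq X\subset U}\dim\cU(X)/\dim X$. For a code $A\subset\F^n$, take
the span of the $n$ maps $A\to\F^n$ that keep one coordinate and set the others to
zero. Then $\cU(A')=\F^{\Supp(A')}$ and $e(\cU)=1/\rate_{\max}(A)$, and the
construction is compatible with tensor products. In this way Theorem~\ref{main}
becomes a special case of \cite[Prop.~3.2]{LSZ}, and of the result on slopes of
quiver representations in \cite[Prop.~5.6]{ALP}. In that setting there is a short
direct argument. One first extends the expansion bound to subspaces of $U\tens E$,
for an auxiliary space $E$, by choosing a flag in $E$ and comparing the graded
pieces of a subspace with those of its image. One then factors $\cU\tens\cV$ as a
composite and uses this bound twice.

Our proof is a combinatorial counterpart of that argument, and no novelty is
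claimed for the principle of treating one factor at a time. The simplification is
that the translation into linear maps, the extension to $U\tens E$ and the graded
pieces all disappear. The intermediate vector space is replaced by the set of
positions $P$, and the hypothesis is used only in the original codes, through
Lemma~\ref{lead}. As the appendix shows, the count even works when there is no
vector space at all.

\section{Higher weights of a tensor product}\label{sec:weights}

For $0\leq s\leq\dim(A)$, Wei's higher weight $d_s(A)$ is the least support size of
an $s$-dimensional subcode of $A$ \cite{Wei}. It is non-decreasing in $s$, and
$d_0(A)=0$. The following bound, which settled a conjecture of Wei and Yang
\cite{WY}, is proved in \cite{Ran} together with Theorem~\ref{main}.

\begin{theorem}[\cite{Schaathun}]
Let $k=\dim(A)$. For every subcode $C\subset A\tens B$ there are integers
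$\dim(B)\geq t_1\geq\dots\geq t_k\geq0$ such that $t_1+\dots+t_k\geq\dim(C)$ and
\[
w(C)\geq\sum_{s=1}^k\bigl(d_s(A)-d_{s-1}(A)\bigr)\,d_{t_s}(B).
\]
\end{theorem}

Here we do adapt an information set to $C$, as in \cite{Ran}, but it suffices to
sort the rows and take an echelon form.

\begin{proof}
Let $B_i\subset B$ be the space of $i$-th rows of the words of $C$, so that
$w(C)=\sum_iw(B_i)$. After permuting the coordinates of $A$ we may assume
$\dim(B_1)\geq\dots\geq\dim(B_m)$.

Say that a nonzero word ends at the position of its last nonzero entry. Words of
$A$ that end at distinct positions are independent, and a word of $A$ that vanishes
at all ending positions is zero. So there are exactly $k$ ending positions
$p_1<\dots<p_k$. Set $t_s=\dim(B_{p_s})$. If the rows $p_1,\dots,p_k$ of a word of
$C$ vanish, then all its columns are zero. Hence $\dim(C)\leq t_1+\dots+t_k$.

Words ending at $p_1,\dots,p_s$ span an $s$-dimensional subcode of $A$ supported in
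$[p_s]$, so $d_s(A)\leq p_s$. For $d_{s-1}(A)<i\leq d_s(A)$ we therefore have
$\dim(B_i)\geq t_s$, and so $w(B_i)\geq d_{t_s}(B)$. Sum over $i$ and $s$.
\end{proof}

\section*{Appendix: Generalization to matroids}
\addcontentsline{toc}{section}{Appendix: Generalization to matroids}

Let $\cM$ be a matroid of positive rank on a finite set $E$, with rank function $r$.
Set $\rate(\cM)=r(E)/\#E$ and, for $X\subset E$,
\[
h^0(\cM,X)=r(E)-r(E\setminus X).
\]
Semistability of $\cM$ in the sense of \cite{Ran} means that
$r(J)\geq\rate(\cM)\,\#J$ for all $J\subset E$. Taking complements, this becomes
\begin{equation}\label{sstM}
h^0(\cM,X)\leq\rate(\cM)\,\#X\qquad\text{for all $X\subset E$.}
\end{equation}

Fix a total order on $E$. By a \emph{word} of $\cM$ we mean the complement of a
flat. The \emph{leading position} of a nonempty word is its least element.

\begin{lemma}\label{leadM}
The nonempty words of $\cM$ contained in $X$ have exactly $h^0(\cM,X)$ distinct
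leading positions.
\end{lemma}
\begin{proof}
Add the elements of $X$ to $E\setminus X$ one at a time, in increasing order. The
rank goes up at $e$ if and only if some flat contains $E\setminus X$ and all
elements smaller than $e$, but not $e$. The complements of such flats are exactly
the words contained in $X$ with leading position $e$.
\end{proof}

Let $\cM$ and $\cN$ be loopless matroids on $E$ and $F$. Following Las Vergnas
\cite{LV}, a \emph{tensor product} of $\cM$ and $\cN$ is a matroid on $E\times F$
that restricts to $\cM$ on each column $E\times\{f\}$ and to $\cN$ on each row
$\{e\}\times F$, and whose rank is the product of their ranks. Note that a
semistable matroid of positive rank is loopless.

\begin{proposition}
If $\cM$ and $\cN$ are semistable of positive rank, then any tensor product $\cT$
of $\cM$ and $\cN$ is semistable.
\end{proposition}

This can also be deduced from Edmonds' theorem, as in the discussion above. We
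obtain it by the same count as for codes.

\begin{proof}
Order $E$ and $F$, and order $E\times F$ lexicographically. Given
$S\subset E\times F$, let each nonempty word of $\cT$ contained in $S$ contribute
its leading position to $Q$, and its first nonempty row to $P$. By
Lemma~\ref{leadM} we have $h^0(\cT,S)=\#Q$.

A flat meets any subset in a flat of the restriction to that subset. So the rows of
a word of $\cT$ are words of $\cN$, and its columns are words of $\cM$. Each element
of $Q$ is thus the leading position, in its row, of a word of $\cN$ contained
in~$P$. Each element of $P$ is the leading position, in its column, of a word of
$\cM$ contained in~$S$. Applying Lemma~\ref{leadM} and \eqref{sstM} in each row and
in each column, we get
\[
h^0(\cT,S)=\#Q\leq\rate(\cN)\,\#P\leq\rate(\cM)\rate(\cN)\,\#S=\rate(\cT)\,\#S.
\qedhere
\]
\end{proof}

\end{document}
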